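\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\ba}{\backslash}
\newcommand{\one}{\mathbf 1}
\newcommand{\norma}[1]{\|{#1}\|_1}

\title{Isospectral lens spaces in a fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct non-isometric isospectral lens spaces of dimension $19$ with fundamental group of any prime order $q\equiv1\pmod{12}$, and of dimension $11$ for a set of orders of density one. The examples come from roots of unity of small order modulo $q$. In the converse direction, we prove that if $q$ has no small prime factors, then a lens space is determined among lens spaces by its spectrum on $p$-forms, for any single $p$, unless its congruence lattice has a non-trivial endomorphism of size bounded in terms of the dimension.
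\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two closed Riemannian manifolds are called \emph{$p$-isospectral} when their Hodge--Laplace operators on $p$-forms have the same eigenvalues with the same multiplicities, and \emph{isospectral} when this happens for $p=0$. A \emph{lens space} is the quotient of a round sphere $S^{2n-1}$ by a cyclic group of isometries acting freely. We refer to the order $q$ of this group as the \emph{order} of the lens space. By Weyl's law, $p$-isospectral lens spaces share both $n$ and $q$. A basic problem is to decide for which $n$ and $q$ there are isospectral lens spaces that are not isometric. For small values it has been studied by computer in \cite{GM06}, \cite{La17} and \cite{LL24}.

In dimension three there are no such pairs, by the work of Ikeda and Yamamoto (\cite{IY79}, \cite{Ya80}). In higher dimensions, two constructions are available. The first is due to Ikeda (\cite{Ik80}, \cite{Ik88}). It gives examples of every prime order $q\geq11$, in dimension $q-6$. It has been developed further (see \cite{Sh11}, \cite{LL24}, \cite{AL24}), always with a dimension that tends to infinity with $q$. The second is due to Lauret, Miatello and Rossetti~\cite{LMR16}, and was extended by DeFord and Doyle~\cite{DD18}. It gives infinitely many pairs in a fixed dimension, and these are even $p$-isospectral for all $p$. However, it needs a non-zero residue whose square is zero, so it never applies to squarefree orders. We refer to \cite{LMR19} for a survey. These results leave open whether the theorem of Ikeda and Yamamoto survives in each dimension for all large prime orders, or for all large squarefree orders.

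The purpose of this paper is to show that it does not, and to explain where the failure comes from. We find isospectral pairs of dimension $19$ for every prime order $q\equiv1\pmod{12}$ (Theorem~\ref{thm:prime}), and of dimension $11$ for almost every integer $q$ (Theorem~\ref{thm:composite} and Corollary~\ref{cor:density}). As far as we know, these are the first infinite families of prime order, or of squarefree order, in a fixed dimension. The same construction produces, for infinitely many $p_0$, pairs of dimension $4p_0+9$ that are $p$-isospectral for $p\leq p_0$ but not for $p=p_0+1$ (Theorem~\ref{thm:forms}). The dimension of Ikeda's examples of this kind is at least quadratic in $p_0$.

We then prove a converse. Lauret~\cite{La18}, continuing \cite{LMR16}, described each $p$-spectrum of a lens space in terms of its \emph{congruence lattice}. We show that, when $q$ has no small prime factors, a single $p$-spectrum determines the lens space unless this lattice has a non-trivial endomorphism of bounded size (Theorem~\ref{thm:converse}). For $q$ prime, this leaves $O(q^{\lfloor n/2\rfloor-1})$ possible exceptions among the roughly $q^{n-1}$ lens spaces of order $q$ (Corollary~\ref{cor:count}).

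Our construction builds on Ikeda's idea of replacing the parameters of a lens space by their complement in the group of all units modulo $q$ (see also \cite[Thm.~7.3]{LMR16}). We take the complement in a few cosets of a small subgroup instead. The price is a system of additive conditions, which can be met thanks to certain identities between roots of unity. The converse starts, as in \cite{IY79}, from the poles of a generating function. Mann's theorem \cite{Ma65} allows us to pass to characteristic zero, in the spirit of \cite{VWW11}, and there the contributions to a pole can be separated.

We do not obtain a classification. In particular, we do not know whether $19$ is the least dimension in which infinitely many prime orders occur, nor whether infinitely many primes $q\not\equiv1\pmod{12}$ occur in some dimension.

The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

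\section{Results}\label{sec:results}

Throughout, $n\geq2$, $\Z_q=\Z/q\Z$ and $\xi=e^{2\pi i/q}$. Given a list $s=(s_1,\dots,s_n)$ of units of $\Z_q$, let $\gamma\in\SO(2n)$ have eigenvalues $\xi^{\pm s_1},\dots,\xi^{\pm s_n}$, and put $L(q;s)=\langle\gamma\rangle\ba S^{2n-1}$. Let $m_s$ be the function on the group $\Z_q^\times/\{\pm1\}$ that counts how many times each element occurs in $s$. Then $L(q;s)$ and $L(q;s')$ are isometric, or equivalently homeomorphic, if and only if $m_{s'}$ is a translate of $m_s$. They are homotopy equivalent if and only if $\prod_j s_j'=\pm t^n\prod_j s_j$ for some unit $t$ (see \cite[Ch.~V]{Co}).

By Hodge duality it suffices to consider degrees $0\leq p\leq n-1$. Let $F_s^p(z)$ be the power series whose $k$-th coefficient is the multiplicity of the eigenvalue $(k+1+p)(k+2n-1-p)$ on coexact $p$-forms of $L(q;s)$, and set $F_s^{-1}=0$. If $X$ is a list of elements of a commutative ring, or a matrix regarded as its list of eigenvalues, we write $e_j(X)$ for its $j$-th elementary symmetric function, and we define
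\begin{equation}\label{eq:N_p}
N_p(X,z)=\sum_{j=0}^p(-1)^{p-j}\,(z^{j-p-1}-z^{p+1-j})\,e_j(X).
\end{equation}
The following result of Ikeda (\cite[Prop.~2.1 and (2.13)]{Ik88}), written with the normalization of \cite{La18}, is all the spectral theory that we need.

\begin{theorem}\label{thm:Ikeda}
The lens spaces $L(q;s)$ and $L(q;s')$ are $p$-isospectral if and only if $F_s^{p-1}=F_{s'}^{p-1}$ and $F_s^p=F_{s'}^p$. Moreover,
\begin{equation}\label{eq:Ikeda}
F_s^p(z)=\frac{(-1)^{p+1}}{z^{p+1}}+\frac1q\sum_{k\in\Z_q}\frac{N_p(\gamma^k,z)}{\det(z-\gamma^k)}.
\end{equation}
\end{theorem}

Our first result concerns prime orders.

\begin{theorem}\label{thm:prime}
Let $q\equiv1\pmod{12}$ be a prime and let $\zeta\in\Z_q^\times$ have order $12$. Set $r=\zeta+\zeta^2$ and $r'=\zeta^{-1}+\zeta^{-2}$. Then the $19$-dimensional lens spaces
\begin{align*}
&L(q;\,\zeta,\zeta^2,\zeta^3,\zeta^4,\zeta^5,\;r\zeta,r\zeta^2,r\zeta^3,r\zeta^4,r\zeta^5),\\
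&L(q;\,\zeta,\zeta^2,\zeta^3,\zeta^4,\zeta^5,\;r'\zeta,r'\zeta^2,r'\zeta^3,r'\zeta^4,r'\zeta^5)
\end{align*}
are isospectral and not isometric. They are homotopy equivalent if and only if $q\equiv1\pmod{24}$.
\end{theorem}

Up to signs and ordering, the two lists differ in a single entry. For $q=37$ and $\zeta=8$ the pair is
\[
L(37;6,8,9,10,11,14,15,16,17,12),\quad L(37;6,8,9,10,11,14,15,16,17,2).
\]

For composite orders, fourth roots of unity suffice, and the dimension drops. In the next statement we identify $\Z_q$ with $\Z_{q_0}\times\dots\times\Z_{q_m}$.

\begin{theorem}\label{thm:composite}
Let $m\geq1$ and $q=q_0q_1\cdots q_m$, where the factors are pairwise coprime and greater than $2$. Let $x\in\Z_{q_0}^\times$ satisfy $x^2\neq1$, and let $i_j\in\Z_{q_j}$ satisfy $i_j^2=-1$ for $1\leq j\leq m$. Set
\[
G_0=\{1\}\times\langle i_1\rangle\times\dots\times\langle i_m\rangle,
\qquad
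r_\epsilon=(x,\epsilon_1i_1,\dots,\epsilon_mi_m)\quad\text{for }\epsilon\in\{\pm1\}^m.
\]
Let $s_\epsilon$ be the list of the elements $g$ and $r_\epsilon g$, with $g\in G_0\smallsetminus\{1\}$. Then the $2^m$ lens spaces $L(q;s_\epsilon)$, of dimension $4^{m+1}-5$, are mutually isospectral and pairwise non-isometric.
\end{theorem}

For instance, $m=1$, $q_0=7$, $q_1=5$ and $x=i_1=2$ give the pair $L(35;6,8,9,13,16,12)$ and $L(35;6,8,9,13,16,2)$.

\begin{corollary}\label{cor:density}
The orders of the non-isometric isospectral pairs of $11$-dimensional lens spaces form a set of density one in $\N$. More generally, for each $m\geq1$, almost every integer is the order of $2^m$ mutually isospectral and pairwise non-isometric lens spaces of dimension $4^{m+1}-5$.
\end{corollary}

We turn to lens spaces that are $p$-isospectral for all $p\leq p_0$, which were characterized in \cite[Cor.~2.3]{La18}. Ikeda~\cite{Ik88} found such pairs that are not $(p_0+1)$-isospectral. His construction requires a sublattice of index $q$ in $\Z^2$ with no non-zero vector of one-norm at most $p_0+2$. By Minkowski's theorem, the dimension $q-6$ then exceeds $(p_0+2)^2/2-6$. On the other hand, any such pair has dimension at least $2p_0+3$. The next result attains this bound up to a factor that tends to $2$.

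\begin{theorem}\label{thm:forms}
Let $\ell\geq5$ be a prime. Let $s_\pm$ be the list that contains $1\pm\ell$ once, and $1\pm j\ell$ twice for each $2\leq j\leq\ell-1$. Then the $(4\ell-7)$-dimensional lens spaces $L(\ell^2;s_+)$ and $L(\ell^2;s_-)$ are $p$-isospectral for all $0\leq p\leq\ell-4$, and they are not $(\ell-3)$-isospectral.
\end{theorem}

We now come to the converse. The congruence lattice of $L(q;s)$ is
\[
\mathcal L(q;s)=\{\mu\in\Z^n:\mu\cdot s\equiv0\pmod q\}.
\]
The transpose of an integer $n\times n$ matrix $U$ maps $\mathcal L(q;s)$ into itself if and only if
\begin{equation}\label{eq:multiplier}
Us\equiv\varepsilon s\pmod q\qquad\text{for some }\varepsilon\in\Z_q.
\end{equation}
We call $U$ a \emph{non-trivial multiplier} of $L(q;s)$ if \eqref{eq:multiplier} holds and $\varepsilon$ is not the reduction modulo $q$ of an integer eigenvalue of $U$. The \emph{size} of $U$ is the largest absolute value of its entries.

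\begin{theorem}\label{thm:converse}
For each $n\geq2$ there is a constant $C_n$ with the following property. Suppose that $q$ has no prime factor $\leq C_n$, and that $L(q;s_1,\dots,s_n)$ is $p$-isospectral, for some $0\leq p\leq n-1$, to a lens space not isometric to it. Then $L(q;s)$ has a non-trivial multiplier of size at most $C_n$.
\end{theorem}

The proof does not give an explicit value of $C_n$.

\begin{remark}\label{rem:examples}
In Theorem~\ref{thm:prime}, multiplication by $\varepsilon=\zeta$ is given by a matrix of size one, because $\zeta^6=\zeta^4-\zeta^2$. The theorem also accounts for the pairs $L(\ell^2;1,1\pm\ell,1\pm3\ell)$ of \cite{LMR16}, which are non-isometric and $p$-isospectral for all $p$ when $\ell\geq7$ is prime. There one takes the nilpotent matrix with all rows equal to $(-1,1,0)$, and $\varepsilon=\pm\ell$.
\end{remark}

\begin{corollary}\label{cor:small}
Suppose that $q$ has no prime factor $\leq C_n$, and let $s_1,\dots,s_n$ be integers prime to $q$ with $|s_j|<\sqrt{q/(2nC_n)}$. Then every lens space that is $p$-isospectral to $L(q;s)$ for some $0\leq p\leq n-1$ is isometric to it.
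\end{corollary}

The pairs in Remark~\ref{rem:examples} show that the square root cannot be replaced by a larger power of $q$ when $n=3$.

Finally, let $E_n(q)$ be the number of isometry classes of $(2n-1)$-dimensional lens spaces of order $q$ that are $p$-isospectral, for some $0\leq p\leq n-1$, to a different class. For $n$ fixed and $q$ prime, the total number of classes has order of magnitude $q^{n-1}$.

\begin{corollary}\label{cor:count}
Fix $n\geq2$, and let $q$ range over the primes. Then $E_n(q)=O(q^{\lfloor n/2\rfloor-1})$. If $n=10+6m$ with $m\geq0$, then there is $c>0$ such that $E_n(q)\geq c\,q^m$ for all large primes $q\equiv1\pmod{12}$.
\end{corollary}

\section{Generating functions and roots of unity}\label{sec:proofs}

We begin with the general construction, Lemma~\ref{lem:construction}, and deduce from it Theorems~\ref{thm:prime}, \ref{thm:composite} and \ref{thm:forms}. After that we prove Theorem~\ref{thm:converse} and its corollaries.

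\begin{notation}
For $x,k\in\Z_q$ and a list $s$ of units, set
\begin{gather*}
D(x;z)=(1-\xi^xz)(1-\xi^{-x}z),\qquad P_s(k;z)=\prod_jD(ks_j;z),\\
H_s(y,z)=\sum_{k\in\Z_q}\frac{P_s(k;y)}{P_s(k;z)}.
\end{gather*}
Thus $P_s(k;z)=\det(z-\gamma^k)$, and the coefficient of $(-y)^j$ in $H_s$ is $\sum_ke_j(\gamma^k)/\det(z-\gamma^k)$. For $\mu\in\Z^h$ we put
\[
\nu(\mu)=\sum_{j=1}^h\max(|\mu_j|-1,0).
\]
\end{notation}

Formula \eqref{eq:Ikeda} relates the functions $F_s^p$ to the coefficients of $H_s$ by an invertible triangular system. Hence $L(q;s)$ and $L(q;s')$ are $p$-isospectral for all $p\leq p_0$ if and only if
\begin{equation}\label{eq:criterion}
H_s(y,z)\equiv H_{s'}(y,z)\pmod{y^{p_0+1}}.
\end{equation}

\begin{lemma}\label{lem:construction}
Let $G$ be a subgroup of $\Z_q^\times$ containing $-1$, and write $\bar G=G/\{\pm1\}$. Let $s,s'$ be lists of $n$ units and $b,b'$ lists of $h$ units. Assume that $m_s+m_b=m_{s'}+m_{b'}$, and that this function is constant on each coset of $\bar G$.
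\begin{enumerate}
\item[(i)] Let $0\leq p_0\leq n-1$. If $\mu\cdot b'\in G\,(\mu\cdot b)$ for every $\mu\in\Z^h$ with $\nu(\mu)\leq p_0$, then $L(q;s)$ and $L(q;s')$ are $p$-isospectral for all $p\leq p_0$.
\item[(ii)] If $h<|\bar G|$ and $L(q;s)$ is isometric to $L(q;s')$, then $m_{b'}$ is a translate of $m_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
W(k)=\frac{P_s(k;y)P_b(k;y)}{P_s(k;z)P_b(k;z)},
\qquad
\widehat W(x)=\sum_{k\in\Z_q}W(k)\,\xi^{kx}.
\]
By assumption, $W$ does not change when $(s,b)$ is replaced by $(s',b')$, and $W(gk)=W(k)$ for $g\in G$. It follows that $\widehat W(gx)=\widehat W(x)$ for all $g\in G$ and $x\in\Z_q$.

From $(1-y^2)/D(x;y)=\sum_{j\in\Z}y^{|j|}\xi^{jx}$ we obtain the identity $D(x;z)/D(x;y)=\sum_{j\in\Z}a_j\,\xi^{jx}$ of power series in $y$, where
\begin{equation}\label{eq:a_j}
a_0=\frac{1+z^2-2yz}{1-y^2},\qquad
a_j=y^{|j|-1}\,\frac{(y-z)(1-yz)}{1-y^2}\quad(j\neq0).
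\end{equation}
Write $a_\mu=a_{\mu_1}\cdots a_{\mu_h}$. Since $H_s=\sum_kW(k)P_b(k;z)/P_b(k;y)$, we get
\begin{equation}\label{eq:difference}
H_s-H_{s'}=\sum_{\mu\in\Z^h}a_\mu\,\big(\widehat W(\mu\cdot b)-\widehat W(\mu\cdot b')\big).
\end{equation}
The series $a_\mu$ is divisible by $y^{\nu(\mu)}$, so (i) follows from \eqref{eq:criterion}.

If $h<|\bar G|$, then $m_b$ vanishes somewhere on each coset of $\bar G$. Therefore $m_b(u)=\max_{g\in\bar G}m_s(gu)-m_s(u)$ for every $u$, and likewise for $b'$ and $s'$. This formula commutes with translations, which proves (ii).
\end{proof}

We will use the lemma twice with $p_0=0$, $b=(1,r)$, $b'=(1,r')$ and $|\bar G|>2$. In this case the hypothesis of (i) reads
\begin{equation}\label{eq:parallelogram}
r'\in G\,r,\qquad r'+1\in G\,(r+1),\qquad r'-1\in G\,(r-1).
\end{equation}
By (ii), the two lens spaces are not isometric provided that
\begin{equation}\label{eq:nonisometric}
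r'\neq\pm r\qquad\text{and}\qquad rr'\neq\pm1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Take $G=\langle\zeta\rangle$. The element $r=\zeta(1+\zeta)$ is a unit. Since $\zeta^4-\zeta^2+1=0$, we have $r-1=\zeta+\zeta^4$, and similarly $r'-1=\zeta^{-1}+\zeta^{-4}$. Hence
\[
r'=\zeta^{-3}r,\qquad r'+1=\zeta^{-2}(r+1),\qquad r'-1=\zeta^{-5}(r-1),
\]
which gives \eqref{eq:parallelogram}. If we add $(1,r)$ to the first list and $(1,r')$ to the second, we obtain in both cases the coset $\bar G$ together with the coset $r\bar G=r'\bar G$. (The two cosets may coincide.) So Lemma~\ref{lem:construction} applies, and the lens spaces are isospectral.

We have $r'\neq\pm r$ because $\zeta^3$ has order four. Furthermore, $rr'=2+\theta$, where $\theta=\zeta+\zeta^{-1}$ satisfies $\theta^2=3$. If $rr'=\pm1$, then $\theta^2$ is $1$ or $9$, which forces $q$ to divide $6$. This proves \eqref{eq:nonisometric}.

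The quotient of the products of the parameters is $(r'/r)^5=\zeta^{-3}$. Thus the lens spaces are homotopy equivalent if and only if some tenth power has order four. This requires $8\mid q-1$. Conversely, if $t$ has order eight, then $t^{10}$ has order four.
\end{proof}

\begin{remark}
Over $\C$, with $\zeta=e^{\pi i/6}$, the parallelogram spanned by $1$ and $r$ has sides in the directions $0^\circ$ and $45^\circ$, and diagonals in the directions $30^\circ$ and $75^\circ$. Condition \eqref{eq:parallelogram} holds because these angles are all multiples of $15^\circ$. Condition \eqref{eq:nonisometric} holds because the parallelogram is neither a rectangle nor a rhombus. Such figures are classical under the name of adventitious quadrilaterals (see \cite{PR98} and the references there).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:composite}]
Take $G=\pm G_0$. Since $q_0>2$, the group $\bar G$ is isomorphic to $G_0$ and has order $4^m$. Each list has $2\cdot4^m-2$ entries, which gives the stated dimension.

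Let $r=r_\epsilon$ and $r'=r_{\epsilon'}$ with $\epsilon\neq\epsilon'$. If $i^2=-1$, then
\[
-i=i^2\cdot i,\qquad -i+1=i^3\,(i+1),\qquad -i-1=i\,(i-1).
\]
Applying these identities in each coordinate where $r$ and $r'$ differ, we obtain \eqref{eq:parallelogram}. Adding $(1,r)$ to $s_\epsilon$ and $(1,r')$ to $s_{\epsilon'}$ completes both lists to $\bar G$ together with $r\bar G$. Hence the lens spaces are isospectral.

It remains to check \eqref{eq:nonisometric}. Clearly $r'\neq r$. The first coordinate shows that $r'\neq-r$ and $rr'\neq1$. Finally, $rr'$ equals $1$ in a coordinate where $\epsilon$ and $\epsilon'$ differ, so $rr'\neq-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
The sum of the reciprocals of the primes $\equiv1\pmod4$ diverges. Hence the integers $q$ divisible by at least $m+1$ of them have density one. For such $q$, let $q_1,\dots,q_m$ be the exact powers of $m$ of these primes dividing $q$. The remaining factor $q_0$ has a prime divisor $\geq5$, so $\Z_{q_0}$ has a unit $x$ with $x^2\neq1$. Now Theorem~\ref{thm:composite} applies.
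\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
We apply Lemma~\ref{lem:construction} with $q=\ell^2$, $G=\pm(1+\ell\Z_q)$, $b=(1,1,1+\ell)$ and $b'=(1,1,1-\ell)$. Both completed lists consist of two copies of $\bar G$. For $\mu\in\Z^3$, put $M=\mu_1+\mu_2+\mu_3$. Then
\[
\mu\cdot b=M+\mu_3\ell,\qquad\mu\cdot b'=M-\mu_3\ell.
\]
These residues lie in the same $G$-orbit if $\ell\nmid M$, and also if $M=0$. Since $|M|\leq\norma{\mu}\leq\nu(\mu)+3$, the first assertion follows.

Now consider the coefficient of $y^{\ell-3}$ in \eqref{eq:difference}. Only those $\mu$ with $\nu(\mu)=\ell-3$ and $|M|=\ell$ can contribute. Up to a global sign, they are the triples of positive integers with sum $\ell$, and $\ell-1-j$ of these have $\mu_3=j$. By \eqref{eq:a_j}, the coefficient equals
\begin{equation}\label{eq:firstdifference}
-z^3\sum_{k\in\Z_q}\delta(k)\,W(k)\big|_{y=0},
\end{equation}
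where, writing $c(t)=2\cos(2\pi t/\ell)$,
\[
\delta(k)=\sum_{j=1}^{\ell-2}(\ell-1-j)\big(c(k(j+1))-c(k(j-1))\big).
\]
The function $W(k)|_{y=0}$ has a pole at $z=\xi$ if and only if $k\in G$. The terms of \eqref{eq:firstdifference} with $k\in G$ are all equal, and
\begin{align*}
\delta(1)&=\sum_{t=2}^{\ell-1}(\ell-t)\,c(t)-\sum_{t=0}^{\ell-3}(\ell-2-t)\,c(t)\\
&=2\sum_{t=0}^{\ell-1}c(t)-\ell\,c(0)-\ell\,c(1)=-\ell\,\big(2+c(1)\big)\neq0.
\end{align*}
Thus \eqref{eq:firstdifference} has a pole at $\xi$, and \eqref{eq:criterion} fails for $p_0=\ell-3$.
\end{proof}

For the converse we need Mann's theorem \cite[Thm.~1]{Ma65}. It concerns a vanishing linear combination of $M$ roots of unity, with non-zero rational coefficients and no vanishing proper subsum. It states that the quotient of any two of these roots has order dividing the product of the primes $\leq M$. In particular, \emph{if $q$ has no prime factor $\leq M$, then any $M$ distinct $q$-th roots of unity are linearly independent over $\Q$}.

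\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We argue by contradiction, and divide the argument into four claims. Suppose that the statement fails for some $n$. Then for each $k\in\N$ there are non-isometric $p$-isospectral lens spaces $L(q_k;s^{(k)})$ and $L(q_k;s'^{(k)})$ such that $q_k$ has no prime factor $\leq k$, and $L(q_k;s^{(k)})$ has no non-trivial multiplier of size $\leq k$. Passing to a subsequence, we may assume that $p$ does not depend on $k$.

Fix a non-principal ultrafilter on $\N$; the words `almost all $k$' will refer to it. Let $R$ be the ultraproduct of the rings $\Z_{q_k}$. Every non-zero integer is invertible in $R$, so $R$ is a non-zero commutative $\Q$-algebra. The parameters define units $s_j,s_j'$ of $R$. Let $A$ be the multiset $\{\pm s_1,\dots,\pm s_n\}$, and let $m(a)$ denote the multiplicity of $a$ in $A$. Let $V\subset R$ be the $\Q$-span of $A$, and let $\Lambda$ be the group generated by the differences of elements of $A$. Since $2a=a-(-a)$, the group $\Lambda$ is a lattice of full rank in $V$. Define $A'$, $m'$, $V'$ and $\Lambda'$ in the same way from $s'$. Below, sums over $a\in A$ run over the distinct elements, whereas products and lists indexed by $b\in A$ take multiplicities into account.

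We will show that $A'=uA$ for a unit $u$ of $R$. This makes the two lens spaces isometric for almost all $k$, which is the desired contradiction.

\begin{claim}\label{claim:multiplier}
If $x\in R$ and $xV\subset V$, then $x\in\Q$.
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
There are a positive integer $d$ and an integer matrix $U$ with $Us=dx\,s$ in $R^n$. For almost all $k$, this relation holds modulo $q_k$ and $U$ has size $\leq k$. For these $k$, the $k$-th component of $dx$ is the reduction of an integer eigenvalue of $U$. As $U$ has finitely many eigenvalues, the same one occurs for almost all $k$. Hence $dx\in\Z$.
\end{proof}

Let $\Q[R]$ be the group algebra of the additive group of $R$, with basis $[x]$, $x\in R$. This group is torsion-free, so $\Q[R]$ is a domain. Let $\mathcal F$ be its field of fractions. For $a\in A$ define
\begin{equation}\label{eq:Phi}
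\Phi_a(w)=\frac{N_p\big(([b/a])_{b\in A},\;[1](1+w)\big)}{\prod_{b\in A}\big(1+w-[b/a-1]\big)}\;\in\;\mathcal F(w),
\end{equation}
and define $\Phi'_{a}$ similarly for $a\in A'$. We denote by $\pp$ the principal part of a Laurent expansion at the origin.

\begin{claim}\label{claim:formal}
$\displaystyle\sum_{a\in A}\pp\Phi_a=\sum_{a\in A'}\pp\Phi'_a$.
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
The assignment $[x]\mapsto(e^{2\pi ix_k/q_k})_k$ defines a ring homomorphism from $\Q[R]$ to the ultrapower of $\C$, which is a field. It is injective by Mann's theorem, so it extends to an embedding of $\mathcal F$.

For almost all $k$, two of the $\pm s_j$ coincide in $R$ if and only if they coincide modulo $q_k$, and the same holds for the $\pm s'_j$. Fix such a $k$ and drop it from the notation. The powers of $\gamma$ having the eigenvalue $\xi$ are the $\gamma^{1/a}$ with $a\in A$, and the eigenvalues of $\gamma^{1/a}$ are the $\xi^{b/a}$ with $b\in A$. With $z=\xi(1+w)$, we have
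\[
\det(z-\gamma^{1/a})=\xi^{2n}\prod_{b\in A}\big(1+w-\xi^{b/a-1}\big).
\]
By \eqref{eq:Ikeda}, the $k$-th component of the image of $\sum_a\pp\Phi_a$ is therefore the principal part of $q\,\xi^{2n}F_s^p(\xi(1+w))$. The same applies to $s'$. Since $F_s^p=F_{s'}^p$, both sides of the claim have the same image.
\end{proof}

Let $\Omega\subset R$ be the group generated by all the quotients $b/a$, with $a,b\in A$ or $a,b\in A'$. It is free abelian of finite rank, and it contains $1$ and all the groups $a^{-1}\Lambda$ ($a\in A$) and $a^{-1}\Lambda'$ ($a\in A'$). Fix an injective homomorphism $\phi:\Omega\to\R$. For $a\in A$, set
\[
\rho_a=\pp\,\frac{v+\phi(1)}{\prod_{b\in A}\big(v-\phi(b/a-1)\big)}\;\in\;\R[v^{-1}],
\]
and define $\rho'_a$ similarly for $a\in A'$. Then $\rho_{-a}=\rho_a$, and $\rho_a$ has degree exactly $m(a)$ in $v^{-1}$. In particular, $\rho_a\neq0$.

For a $\Q$-subspace $Y$ of $R$, write $\Omega_Y=\Omega\cap Y$. Let $A_Y$ be the set of $a\in A$ with $a^{-1}V=Y$, and let $A'_Y$ be the set of $a\in A'$ with $a^{-1}V'=Y$. We denote by $\one_B$ the indicator function of a set $B$.

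\begin{claim}\label{claim:lattices}
For each $Y$, the following identity of functions on $Y$ holds:
\[
\sum_{a\in A_Y}\rho_a\,[\Omega_Y:a^{-1}\Lambda]\,\one_{a^{-1}\Lambda}
=\sum_{a\in A'_Y}\rho'_a\,[\Omega_Y:a^{-1}\Lambda']\,\one_{a^{-1}\Lambda'}.
\]
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
Let $\psi$ belong to the torus $\widehat\Omega$ of unitary characters of $\Omega$, and let $t>0$. The substitution $[x]\mapsto\psi(x)e^{t\phi(x)}$ does not annihilate $1-[x]$ for any $x\neq0$, so it can be applied to Claim~\ref{claim:formal}. We then put $w=tv$, multiply by $t^{2n-1}$ and let $t\to0$. For $x\in\Omega$ we have
\[
\frac{t}{1+tv-\psi(x)e^{t\phi(x)}}=
\begin{cases}
\dfrac{1}{v-\phi(x)}+O(t)&\text{if }\psi(x)=1,\\[2mm]
O(t)&\text{otherwise.}
\end{cases}
\]
For the finitely many $x$ that occur, this holds uniformly on a fixed small circle around $v=0$. For small $t$, the only pole of $\Phi_a$ or $\Phi'_a$ inside this circle is $v=0$. So the limit commutes with taking principal parts.

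Suppose first that $\psi$ is not trivial on $a^{-1}\Lambda$, which is the group generated by the elements $b/a-1$. Then $\psi(b/a)\neq\psi(1)$ for at least two members $b$ of the multiset $A$. Indeed, assume that there is only one. Since $n\geq2$, we have $\psi(b/a)=\psi(-b/a)=\psi(1)$ for some $b$, whence $\psi(1)=\pm1$. But then the exceptional members come in pairs $\pm b$, a contradiction. The numerator in \eqref{eq:Phi} stays bounded, so $t^{2n-1}\Phi_a$ tends to zero in this case.

Suppose now that $\psi$ is trivial on $a^{-1}\Lambda$. Then $\psi(b/a)=\psi(1)$ for all $b$, and $b=-a$ shows that $\psi(1)=\pm1$. By \eqref{eq:N_p}, the numerator in \eqref{eq:Phi} becomes
\[
-2\,\psi(1)^{p+1}\,t\,\big(v+\phi(1)\big)\sum_{j=0}^p(-1)^{p-j}(p+1-j)\binom{2n}{j}+O(t^2).
\]
The sum is the coefficient of $y^p$ in $(1+y)^{2n}(1+y)^{-2}$, namely $\binom{2n-2}{p}$. Hence $t^{2n-1}\pp\Phi_a$ tends to $-2\,\psi(1)^{p+1}\binom{2n-2}{p}\rho_a$.

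The same holds for $A'$, and the factor in front of $\rho_a$ is non-zero and common to all terms. Denoting annihilators in $\widehat\Omega$ by $\perp$, we conclude that
\begin{equation}\label{eq:torus}
\sum_{a\in A}\rho_a\,\one_{(a^{-1}\Lambda)^\perp}-\sum_{a\in A'}\rho'_a\,\one_{(a^{-1}\Lambda')^\perp}=0\qquad\text{on }\widehat\Omega.
\end{equation}

Let $f_Y$ be the part of \eqref{eq:torus} indexed by $A_Y$ and $A'_Y$. It is invariant under the connected torus $T_Y=\Omega_Y^\perp$, and it is supported on finitely many cosets of $T_Y$. Assume that some $f_Y$ is non-zero, and choose such a $Y$ of minimal dimension. Then $f_Y$ is a non-zero constant on some coset of $T_Y$. If $Z\neq Y$ and $f_Z\neq0$, then $Z\not\subset Y$. Since $Z$ is spanned by $\Omega_Z$, the torus $T_Z$ does not contain $T_Y$. So the support of $f_Z$ meets that coset in a set of Haar measure zero. This contradicts \eqref{eq:torus}. Therefore $f_Y=0$ for every $Y$.

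The value $f_Y(\psi)$ depends only on the restriction of $\psi$ to $\Omega_Y$, and every character of $\Omega_Y$ is such a restriction. If $B$ has finite index in $\Omega_Y$ and $x\in\Omega_Y$, then the sum of $\psi(x)$ over the characters of $\Omega_Y/B$ equals $[\Omega_Y:B]\,\one_B(x)$. Thus, multiplying $f_Y(\psi)=0$ by $\psi(x)$ and summing over the characters of $\Omega_Y$, we obtain the claim on $\Omega_Y$. Outside $\Omega_Y$, both sides vanish.
\end{proof}

\begin{claim}
$A'=uA$ for some unit $u$ of $R$.
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
We start with an observation. Let $B$ be a lattice of full rank in $V$. Let $f=\sum_t\alpha_t\one_{tB}$ be a non-empty finite sum over distinct positive rationals $t$, with all $\alpha_t\neq0$. If $x$ is a primitive vector of $B$, then the least positive rational $\tau$ with $f(\tau x)\neq0$ is the least $t$ in the sum. In particular, the functions $\one_{tB}$ are linearly independent.

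Multiplying $A'$ by a unit does not change the quotients $b/a$, so it does not affect the terms in Claim~\ref{claim:lattices}. Take $a_0\in A$ and $Y=a_0^{-1}V$. By Claim~\ref{claim:multiplier}, $A_Y$ consists of the elements of $A$ that are rational multiples of $a_0$. Among these, only $a$ and $-a$ give the lattice $a^{-1}\Lambda$, and $\rho_a=\rho_{-a}\neq0$. So the left-hand side in Claim~\ref{claim:lattices} is non-zero, and $A'_Y$ is not empty. After multiplying $A'$ by a unit, we may therefore assume that $V'=V$. Then $A'_Y$ also consists of rational multiples of $a_0$, again by Claim~\ref{claim:multiplier}.

Identify $Y$ with $V$ through multiplication by $a_0$. Claim~\ref{claim:lattices} takes the form
\begin{equation}\label{eq:final}
\sum_t\alpha_t\,\one_{t\Lambda}=\sum_t\alpha'_t\,\one_{t\Lambda'}.
\end{equation}
The first sum runs over the positive rationals $t$ with $a_0/t\in A$, and $\alpha_t$ is a positive multiple of $\rho_{a_0/t}$. The second sum is described in the same way by $A'$.

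Let $t_0$ and $t_0'$ be the least indices on the two sides. Let $x$ be primitive in $\Lambda$, and let $c>0$ be such that $cx$ is primitive in $\Lambda'$. The observation gives $t_0=t_0'c$. So $c$ does not depend on $x$, which means that $\Lambda'=c\Lambda$. Replacing $A'$ by $c^{-1}A'$, we may assume that $\Lambda'=\Lambda$.

With this normalization, \eqref{eq:final} holds for every $a_0\in A$, and we can compare the coefficients of $\one_\Lambda$. We find that $a_0\in A'$ and that $\rho_{a_0}$ and $\rho'_{a_0}$ have the same degree. That is, $m(a_0)=m'(a_0)$. Since $A$ and $A'$ both have $2n$ members, they coincide.
\end{proof}
With this, Theorem~\ref{thm:converse} is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Let $U$ have size at most $C_n$ and satisfy \eqref{eq:multiplier}. The integers $(Us)_is_j-(Us)_js_i$ are divisible by $q$, and their absolute value is at most $2nC_n\max_j|s_j|^2<q$. So they vanish, and $Us=\lambda s$ with $\lambda\in\Q$. Being an eigenvalue of an integer matrix, $\lambda$ is an integer. Moreover, $\varepsilon\equiv\lambda\pmod q$, because $s_1$ is prime to $q$. Hence $L(q;s)$ has no non-trivial multiplier of size at most $C_n$, and Theorem~\ref{thm:converse} applies.
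\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
There are finitely many matrices $U$ of size at most $C_n$. Fix one, and factor its characteristic polynomial as $\prod_if_i^{d_i}$, with distinct monic irreducible $f_i\in\Z[X]$. For all large primes $q$, the polynomial $\prod_if_i$ is separable modulo $q$. If $U$ is a non-trivial multiplier of $L(q;s)$, then $\varepsilon$ is a root modulo $q$ of some $f_i$ of degree at least two. Its algebraic multiplicity is then $d_i\leq n/2$. So $s$ lies in one of at most $n$ subspaces of $\Z_q^n$, each of dimension at most $\lfloor n/2\rfloor$. Proportional lists give isometric lens spaces, so Theorem~\ref{thm:converse} yields the upper bound.

For the lower bound we use the notation of the proof of Theorem~\ref{thm:prime}. Choose $m$ distinct cosets of $\bar G$ in $\Z_q^\times/\{\pm1\}$, and append their $6m$ elements to both lists. Lemma~\ref{lem:construction} still applies with the same $b$ and $b'$, so we obtain a non-isometric isospectral pair with $n=10+6m$. The $\binom{(q-1)/12}{m}$ choices give distinct functions $m_s$. By the proof of Lemma~\ref{lem:construction}(ii), a translation relating two of these functions must preserve $m_b$, and at most two translations do so. Therefore $E_n(q)\geq\frac12\binom{(q-1)/12}{m}$.
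\end{proof}

\end{document}
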